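\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\X{{\bf X}} \def\Y{{\bf Y}} \def\bH{{\bf H}}
\def\adj{\mathop{\rm adj}\nolimits} \def\tr{\mathop{\rm tr}\nolimits}
\def\vp{\varphi} \def\ve{\varepsilon} \def\del{\partial}
\def\cA{{\cal A}} \def\cD{{\cal D}} \def\cE{{\cal E}} \def\cG{{\cal G}}
\def\cH{{\cal H}} \def\cP{{\cal P}} \def\cR{{\cal R}} \def\cS{{\cal S}}
\def\cV{{\cal V}} \def\cW{{\cal W}}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf Rotating Black Holes with Independent Charges in\\
Five- and Six-Dimensional Gauged Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-extremal AdS black holes with all charges and angular momenta independent are known in the gauged supergravities in four, five and seven dimensions. In six dimensions, the known solutions have equal charges, a single charge, or a single rotation. We construct the missing solution, with two independent charges and two independent angular momenta, in $F(4)$ gauged supergravity coupled to a vector multiplet. It also admits two NUT parameters. The field equations are proved analytically, using a framework in which the metric is built from $3\times3$ matrix polynomials. We obtain the thermodynamic quantities, and find regular extremal horizons with unequal charges that saturate the BPS bound. In five dimensions the same framework gives a one-line form for the three-charge solution, with a short proof.
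\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence, a thermal state with generic chemical potentials is described by a non-extremal black hole whose charges and angular momenta are all independent. Such solutions are hard to find, because the scalar potential of gauged supergravity breaks the symmetries that generate charged solutions from neutral ones.

In five dimensions, Chong, Cveti\v c, L\"u and Pope obtained the solution with one charge and two rotation parameters \cite{cclp}, and expressed the hope that the three-charge solution would be comparably simple. Wu extended the single-charge solution to arbitrary dimension, with NUT parameters, and checked it by computer for $D\le7$ \cite{wukk}. He then found the three-charge solution in five dimensions, in a complicated form whose generic case he checked numerically \cite{wu5}. The general seven-dimensional solution was given in \cite{bdhm}, and four-charge solutions in four dimensions have appeared very recently \cite{malu,wuwu}.

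This leaves six dimensions, where the relevant theory is Romans supergravity \cite{romans} coupled to a vector multiplet \cite{adv}. The general black hole should have a mass, two angular momenta and two charges. To our knowledge, only special cases have been found. They have equal charges \cite{chow6}, one charge \cite{wukk}, or one rotation \cite{chow1}.

In this paper we remove all three restrictions. The new solution excites a third scalar field, dual to an operator of dimension four, which vanishes in each of those special cases. It therefore lies outside the usual two-scalar truncation. We use the Jacobi--Carter coordinates of \cite{clp}, the string-frame separability and form-field structure found by Chow for equal charges \cite{chow6}, and Wu's idea of deforming AdS by squares of a few 1-forms \cite{wukk,wu5}. The new ingredient is a matrix formulation, which allows the field equations to be proved without computer algebra.

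Section 2 gives the solution and section 3 the proof. Section 4 treats the global structure and thermodynamics, and section 5 the BPS limit. In section 6 we recover earlier solutions and return to the five-dimensional theory of \cite{cclp}. We conclude in section 7.

\section{The General Two-Charge Rotating Black Hole}

We keep all bosonic fields that are neutral under $U(1)\subset SU(2)$, and set the AdS radius to 1. The scalars are a dilaton $\rho=e^L$ and a vector $N=(N_0,N_3,N_4)$ with $N\cdot N=-1$, where the dot product has signature $(+,+,-)$. The 2-form and the two gauge fields combine into $F=(B,dA^3,dA^4)$. With $h=\rho N$ and $\tilde F=F+2N(N\cdot F)$, the Lagrangian is
\begin{align}
{\cal L}={}&\rho\big[R+(\del L)^2-\del N\cdot\del N-\tfrac12F_{MN}\cdot\tilde F^{MN}+\cV\big]{*1}
-\tfrac12\rho^{-1}dB\wedge{*dB}\nonumber\\
&-B\wedge\big(F^3\wedge F^3-F^4\wedge F^4+\tfrac13B\wedge B\big),\qquad
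\cV=9+12h_4-\rho^2-2h_0^2 .\label{lag}
\end{align}
This is the theory of \cite{adv}, given in eqs.\ (4) and (10) of \cite{karn}, with $\rho=e^{-4\sigma}$ and $N$ the last column of the coset representative. We have written it in the string frame, so that the Einstein metric is $\rho^{1/2}ds^2$. For $N=(0,0,1)$ and $A^4=0$ it reduces to eq.\ (2.4) of \cite{chow6}.

Define $\cH=\rho^{-1}{*dB}$, $\cW=6h_4-\rho^2-2h_0^2$ and $\cD=\rho^{-1}\nabla^M\rho\nabla_M$. Let $e_0,e_4$ be basis vectors, and let $\perp$ project orthogonally to $N$. The field equations are
\begin{gather}
d(\rho\,{*\tilde F})=-dB\wedge F,\qquad d\cH=F\cdot\!\wedge F+2\rho\,{*\tilde F^0},\label{eqF}\\
\cD L=\tfrac12F_{MN}\cdot\tilde F^{MN}+\tfrac16\cH^2+\cV-4\cW,\quad
\big[\cD N-(N\cdot F_{MN})F^{MN}-\rho(6e_4+2h_0e_0)\big]^\perp=0,\label{eqS}\\
R_{MN}-\nabla_M\nabla_NL=\del_MN\cdot\del_NN+F_{MP}\cdot\tilde F_N{}^P+\tfrac14\cH_{MPQ}\cH_N{}^{PQ}-\cW g_{MN}.\label{eqE}
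\end{gather}
The trace of (\ref{eqE}) has been used to remove $R$ from the dilaton equation.

The solution has three Killing coordinates $\sigma$. They take values in a vector space with a constant metric of signature $(+,+,-)$. Transposes refer to this metric, and a vector $a$ is identified with the 1-form $a^Td\sigma$. Choose a symmetric matrix $\Lambda$ and two vectors $u,w$ with
\begin{equation}
u^Tu=u^Tw=0,\quad w^Tw=1;\qquad u^T\Lambda u\equiv-\alpha^2,\quad u^T\Lambda w\equiv\gamma,\quad w^T\Lambda w\equiv-\beta^2 .\label{uw}
\end{equation}
The matrix $Q=uw^T+wu^T$ is nilpotent, with $Q^2=uu^T$. The other coordinates are $r_\mu$, $\mu=1,2,3$. For constants $n_\mu$, put
\begin{gather}
x_\mu=r_\mu^2,\quad U_\mu=\prod_{\nu\ne\mu}(x_\mu-x_\nu),\quad \varpi=r_1r_2r_3,\quad\zeta_\mu=\frac{\varpi}{x_\mu},\quad\vp_\mu=\frac{n_\mu r_\mu}{U_\mu},\nonumber\\
\vp=\sum\vp_\mu,\qquad\psi=\sum\vp_\mu\zeta_\mu,\qquad D_\mu=x_\mu-\Lambda,\nonumber\\
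\X_\mu=D_\mu+n_\mu r_\mu Q+n_\mu^2Q^2,\qquad X_\mu=\det\X_\mu .
\end{gather}
The metric and scalars are
\begin{equation}
ds^2=\sum_\mu\frac{U_\mu\,dr_\mu^2}{X_\mu}-d\sigma^TG\,d\sigma,\qquad
G^{-1}=\sum_\mu\frac{\X_\mu^{-1}}{U_\mu},\qquad
h=(\alpha\psi,\ \alpha\beta\vp,\ 1+\gamma\vp).\label{sol1}
\end{equation}
For the forms, define the $3\times2$ matrices
\[
V_\mu=(V^u_\mu,V^w_\mu)=\X_\mu^{-1}(u,\ w+n_\mu u/r_\mu),\qquad\theta_\mu=(\theta^u_\mu,\theta^w_\mu)=GV_\mu .
\]
With $(\cA^u,\cA^w)=\sum\vp_\mu\theta_\mu$ and $\cA^0=\sum\vp_\mu\zeta_\mu\theta_\mu^u$, they are
\begin{equation}
A^3=\beta\cA^u,\quad A^4=\alpha\cA^w,\quad B=d\cA^0+b,\quad b=\sum dr_\mu\wedge b_\mu,\quad
b_1=\frac{n_2r_3D_3-n_3r_2D_2}{x_2-x_3}\,u,\label{sol2}
\end{equation}
where $b_2$ and $b_3$ follow by cyclic permutation.

Our main result is that {\it the fields (\ref{sol1}) and (\ref{sol2}) satisfy (\ref{eqF})--(\ref{eqE}) for every $\Lambda$ and every $n_\mu$.} The black hole has $n_\mu=(1,0,0)$ and five parameters; it is written out in section 4. The constants $n_2$ and $n_3$ are NUT parameters.

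\section{Proof of the Field Equations}

The equations are algebraic identities, so we may take the parameters generic and obtain the other cases by continuity. When an index $\mu$ is singled out we drop it, denote the other two by $\nu,\lambda$, and write a prime for $\del_\mu=\del/\del r_\mu$. An unlabelled sum runs over the dropped index.

\subsection{The functions $\vp$ and $\psi$}

Let $\bar x=\sum x$ and $\tau=\sum\vp_\mu(x_\mu-\bar x)$, and define
\[
\cS=\del_\mu\del_\nu+\frac{2(r_\mu\del_\nu-r_\nu\del_\mu)}{x_\mu-x_\nu},\qquad
\omega_{\mu\nu}=\psi\Big(\frac{\del_\mu\psi}{r_\nu}+\frac{\del_\nu\psi}{r_\mu}+\frac{\psi}{r_\mu r_\nu}\Big),\qquad
o_{\mu\nu}=\frac{r_\mu}{x_\mu-x_\nu}.
\]
The operator $\cS$ annihilates every sum $\sum c_\mu(r_\mu)/U_\mu$, and in particular $\vp$ and $G^{-1}$. Each of the three terms of $\psi$ obeys $(\vp_\nu\zeta_\nu)'=\zeta\vp_\nu'-\vp_\nu\zeta_\nu/r$. Term by term, one finds
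\begin{gather}
\psi'=\zeta\vp'-\psi/r,\qquad\psi''=\zeta\vp''-2\psi'/r,\qquad\tau'=(x-\bar x)\vp',\label{f1}\\
\psi\,\cS\psi=\omega_{\mu\nu},\qquad r_\mu\del_\nu\vp+r_\nu\del_\mu\vp=-\del_\lambda\psi,\label{f2}\\
\sum r\vp'=-3\vp,\quad\sum r\psi'=-2\psi,\quad\sum\vp'/r=\psi/\varpi,\quad\sum\psi'/r=-\tau/\varpi.\label{f3}
\end{gather}
By Lagrange interpolation, $M(y)=\vp y^2+\tau y+\varpi\psi$ equals $n_\mu r_\mu$ at $y=x_\mu$. Since $U=x(2x-\bar x+\zeta^2)$, this relation and its derivative give
\begin{equation}
n/r=\tau+x\vp+\zeta\psi,\qquad U\vp'/r=\zeta\psi-\tau-3x\vp.\label{f4}
\end{equation}
Differentiate the first two relations in (\ref{f3}) and use $\cS$ to remove the mixed derivatives. For both $f=\vp$ and $f=\psi$ the result is
\begin{equation}
\sum_{\nu\ne\mu}2o_{\nu\mu}\del_\nu f=-(Uf')'/U.\label{f5}
\end{equation}
Now use (\ref{f5}) to remove $f''$ from $\sum U^{-1}(c(x)f')'$. The coefficient of $2r_\nu\del_\nu f$ is the sum of the residues of $c(y)/[(y-x_\nu)\prod(y-x_\mu)]$ at $x_1,x_2,x_3$. Hence
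\begin{equation}
\sum\frac{(cf')'}{U}=2c_3\sum rf'\quad\hbox{for }c=\sum_{k=0}^3c_kx^k,\qquad\quad
\sum\frac{(\vp'/x)'}{U}=-\frac{2\psi}{\varpi^3}.\label{f6}
\end{equation}

\subsection{The frame}

Write the volume form on the Killing space as $\epsilon(a,b,c)=(a\times b)^Tc$, oriented so that $u\times w=u$. Then $a\wedge b=-\iota_{a\times b}\epsilon$ and $u\times\Lambda u=\gamma u+\alpha^2w$. For any symmetric $C$ we have $Cu\times Cw=(\adj C)u$, where $\adj$ is the adjugate. Define
\[
\hat m=-u^T(\adj\Lambda)w,\quad q^2=u^T(\adj\Lambda)u=\gamma^2-\alpha^2\beta^2,\quad
P=\det D,\quad\Pi=q^2-\alpha^2x,\quad\Gamma=\gamma x-\hat m .
\]
Thus $\rho^2=1+2\gamma\vp+q^2\vp^2-\alpha^2\psi^2$. Let $E=(u,w)$ and $v=D^{-1}E$, and put
\[
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\hat S=E^Tv-{\rm diag}(0,1/x),\qquad S=\hat S(1+nr\eta\hat S)^{-1}.
\]
We have $P\hat S^{uu}=\Pi$, $P\hat S^{uw}=\Gamma$ and $P\det(E^Tv)=-\alpha^2$. Multiplication by $\X$ shows that $V(1+nr\eta\hat S)=v$ and $\X^{-1}=D^{-1}-nrV\eta v^T$. With $W=XV$, it follows that
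\begin{gather}
X=P\det(1+nr\eta\hat S)=P+2nr\Gamma+n^2q^2,\qquad W^u=(\adj D)u+nr\,u\times\Lambda u,\nonumber\\
u^TW=X(S^{uu},S^{uw})=(\Pi,\ \Gamma+q^2n/r),\qquad X\det S=-q^2/x,\label{alg}\\
W\adj(1-nr\eta S)=(\adj D)E.\nonumber
\end{gather}

Next let $K_\mu=D_\nu D_\lambda E$, and note that $D_\nu D_\lambda=U-D(2x-\bar x+\Lambda)$. For any two indices,
\[
v_\mu^TK_\nu=\delta_{\mu\nu}U\hat S-Z_{\mu\nu},\qquad
Z_{\mu\nu}=\begin{pmatrix}-\alpha^2&\gamma\\ \gamma&-\beta^2-\zeta_\mu\zeta_\nu\end{pmatrix}.
\]
Apply $G^{-1}=(D_1D_2D_3)^{-1}-\sum\vp_\mu V_\mu\eta v_\mu^T$ to $K_\nu$. This gives $K_\nu=\theta_\nu+\sum_\mu\vp_\mu\theta_\mu\eta Z_{\mu\nu}$, that is,
\begin{equation}
\theta^u=K^u-p,\quad\theta^w=K^w-\tilde p+\zeta\cA^0;\qquad
p=\gamma\cA^u-\alpha^2\cA^w,\quad\tilde p=\gamma\cA^w-\beta^2\cA^u .\label{frame}
\end{equation}
In particular $rb_\mu=\psi\theta^u-\cA^0$. The same formula for $G^{-1}$ gives $X_1X_2X_3\det G^{-1}=\det(\delta_{\mu\nu}+\vp_\mu\eta Z_{\mu\nu})$. The $6\times6$ matrix $Z$ has rank three, and so
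\begin{equation}
\frac{X_1X_2X_3}{\det G}=\det\begin{pmatrix}h_4&-\beta^2\vp&-\psi\\-\alpha^2\vp&h_4&0\\-\alpha^2\psi&\gamma\psi&1\end{pmatrix}=\rho^2,
\qquad\hbox{whence}\quad\cD f=\sum\frac{(Xf')'}U.\label{det}
\end{equation}

For the inner products, put $V_\mu^T\theta_\nu=\delta_{\mu\nu}US+\cG_{\mu\nu}$. Contracting (\ref{frame}) with $V_\mu$ gives $\cG_{\mu\nu}+\sum_\kappa\vp_\kappa\cG_{\mu\kappa}\eta Z_{\kappa\nu}=-Z_{\mu\nu}$. In terms of $l_\mu=(\alpha\zeta_\mu,\alpha\beta,\gamma)$, which obeys $\sum\vp_\mu l_\mu=h-e_4$, the solution is
\begin{equation}
\cG^{uu}=\alpha^2/\rho^2,\qquad\cG^{uw}_{\mu\nu}=l_\nu\cdot h/\rho^2,\qquad\cG_{\mu\nu}^{ww}=l_\mu^\perp\cdot l_\nu^\perp/\alpha^2.\label{gram0}
\end{equation}
It is useful to replace the label $w$ by the combination $\xi=(-\psi^2/r,\ \vp')^T$, writing $\theta^\xi=\theta\xi$ and so on. Let $(ab)=V_\mu^{aT}\theta_\nu^b$. Since $h'=l\vp'-\alpha\psi e_0/r$,
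\begin{gather}
(uu)=\frac{\alpha^2}{\rho^2}+\delta_{\mu\nu}US^{uu},\qquad(u\xi)=-\del_\nu L+\delta_{\mu\nu}US^{u\xi},\nonumber\\
(\xi\xi)=\frac{\rho^2}{\alpha^2}\del_\mu N\cdot\del_\nu N+\omega_{\mu\nu}+\delta_{\mu\nu}US^{\xi\xi}.\label{gram}
\end{gather}

\subsection{Derivatives}

For every $\nu$ we have $(\vp_\nu K_\nu)'=\vp_\nu'K$. Consequently $(\sum_\nu\vp_\nu K_\nu)'=\vp'K$ and $(\sum_\nu\vp_\nu\zeta_\nu K_\nu^u)'+b_\mu=\psi'K^u$. Writing $F=\sum dr\wedge f$ and inserting (\ref{frame}), these become
\[
\cA^{u\prime}+\vp p'=\vp'\theta^u,\qquad\cA^{w\prime}+\vp\tilde p'-\psi f^0=\theta^\xi,\qquad f^0+\psi p'=\psi'\theta^u .
\]
Their solution is
\begin{equation}
f=\frac\alpha\rho\,N\,\theta^\xi+\frac\rho\alpha\,N'\,\theta^u.\label{fs}
\end{equation}
Since $K'=0$, (\ref{frame}) gives $\theta^{u\prime}=-p'$ and $\theta^{w\prime}=l\cdot f/\alpha-\zeta\psi\theta^u/r$. Therefore
\begin{equation}
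\theta^{u\prime}=\frac{\alpha^2}{\rho^2}\theta^\xi-L'\theta^u,\qquad
\theta^{\xi\prime}=\Big(\frac{\rho^2N'^2}{\alpha^2}-\frac{\psi^2}x\Big)\theta^u-L'\theta^\xi+\theta\xi'.\label{dth}
\end{equation}

By (\ref{frame}), $G=D_1D_2D_3+\sum K_\mu({\bf Z}^{-1})_{\mu\nu}K_\nu^T$, where ${\bf Z}_{\mu\nu}=\delta_{\mu\nu}\eta/\vp_\mu+Z_{\mu\nu}$. Hence
\[
G'=2rD_\nu D_\lambda+\sum_\kappa\Big[\vp_\kappa'\theta_\kappa\eta\theta_\kappa^T+\vp_\kappa\big(K_\kappa'\eta\theta_\kappa^T+\zeta_\kappa'\theta_\kappa^u\cA^{0T}+\hbox{transpose}\big)\Big].
\]
Substitute $\vp_\kappa K_\kappa'=\vp_\kappa'(K-K_\kappa)$, and express $\theta_\kappa$ through $\theta$ using (\ref{frame}). This gives
\begin{equation}
G'=2rC+\theta^u\theta^{\xi T}+\theta^\xi\theta^{uT},\qquad
C=D_\nu D_\lambda-\frac{n_\nu r_\nu D_\lambda QD_\lambda-n_\lambda r_\lambda D_\nu QD_\nu}{x_\nu-x_\lambda}+b_\mu b_\mu^T,\label{dG}
\end{equation}
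so that $C'=0$. Alternatively, first multiply by $G^{-1}$ and use $G^{-1}D_\nu D_\lambda=(1-\sum_\kappa\vp_\kappa V_\kappa\eta K_\kappa^T)D^{-1}$. Its terms with $\kappa\ne\mu$ cancel those containing $K_\kappa'^T$, and the same substitutions yield
\begin{equation}
XG^{-1}C=\adj\X+W\eta E^T\Omega+\frac\psi rW^ub_\mu^T,\qquad\Omega=\vp(x+\Lambda)+\tau.\label{GC}
\end{equation}

\subsection{The form equations}

Take the volume form to be $\rho^{-1}(x_1-x_2)(x_2-x_3)(x_3-x_1)\,dr_1\wedge dr_2\wedge dr_3\wedge\epsilon$. Differentiating $b$ gives
\[
dB=-\sum_{\rm cyc}(x_2-x_3)\,\del_1\vp\;dr_2\wedge dr_3\wedge D_1u .
\]
Since $X\,V^u\times V^w=\X u=Du$, this says that
\begin{equation}
\cH=\sum\vp'\,dr\wedge\theta^u\wedge\theta^w=\sum dr\wedge\theta^u\wedge\theta^\xi.\label{H}
\end{equation}
Let $\cA=(\cA^0,A^3,A^4)$ and ${\star j}=\sum_{\rm cyc}(x_2-x_3)\,dr_2\wedge dr_3\wedge\iota_{j_1}\epsilon$. Then $\rho\,{*\tilde F}-dB\wedge\cA={\star j}$, with
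\[
j=XG^{-1}\tilde f+\vp'\big(W^w\,V^{uT}\cA-W^u\,V^{wT}\cA\big).
\]
From (\ref{gram0}),
\begin{align*}
V^{uT}\cA&=\alpha h/\rho^2-\alpha e_4+nr(\zeta S^{uu},\beta S^{uu},\alpha S^{uw}),\\
V^{wT}\cA&=(l\cdot h)h/(\alpha\rho^2)+\gamma e_4/\alpha+nr(\zeta S^{uw},\beta S^{uw},\alpha S^{ww}).
\end{align*}
On inserting (\ref{fs}), all terms proportional to $h$ cancel. The last line of (\ref{alg}) then leaves
\[
j=\big(\psi'(\adj D)u-n\psi\,u\times\Lambda u,\quad\beta\vp'(\adj D)u,\quad-\alpha\vp'(\adj D)w\big).
\]
The Maxwell equations for $A^3$ and $A^4$ are the last two components of $\sum j'/U=0$. They hold by (\ref{f6}), because $\adj D$ is quadratic in $x$.

For the $B$ equation, let $\cH_0=\sum\vp'dr\wedge K^u\wedge K^w$. Substituting (\ref{frame}) into (\ref{H}),
\[
\cH=\cH_0-d(\cA^u+\vp p)\wedge\tilde p+d(\cA^w+\vp\tilde p-\psi\cA^0)\wedge p+d\vp\wedge p\wedge\tilde p+(B+b+\psi\,dp)\wedge\cA^0,
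\]
and so $d\cH=F\cdot\!\wedge F+2dB\wedge\cA^0+d\cH_0-b\wedge b$. By $\cS\vp=0$ and (\ref{f2}), the $dr_2\wedge dr_3$ component of $d\cH_0-b\wedge b$ is
\[
-2(x_2-x_3)\,\del_1\psi\;D_1u\wedge D_1w+2\,b_2\wedge b_3 .
\]
From (\ref{sol2}), $b_2\times b_3=(x_2-x_3)n_1\psi\,u\times\Lambda u$. Hence $d\cH_0-b\wedge b=2\,{\star j^0}$, which is the $B$ equation. Its exterior derivative is the remaining equation in (\ref{eqF}).

\subsection{The scalar equations}

Define
\[
t=XS^{u\xi}=\tilde\Gamma\vp'+q^2\psi\psi'+\alpha^2\psi^2r,\qquad\tilde\Gamma=\Gamma+q^2(\tau+x\vp),\qquad\hat\cD f=\cD f-2\sum tf'.
\]
By (\ref{gram}), (\ref{fs}) and (\ref{H}), the two equations (\ref{eqS}) are the components along and normal to $N$ of
\begin{equation}
\hat\cD h-\rho^2(6e_4+2h_0e_0)=\Theta h,\quad
\Theta=\sum\Big(\Pi\omega_{\mu\mu}-\frac{q^2U\vp'^2}x\Big)+9-18h_4+3\rho^2+8h_0^2 .\label{sc}
\end{equation}
Equations (\ref{f1}) and (\ref{f4}) give $\omega_{\mu\mu}-U\vp'^2/x=(\psi\psi'+\tau\vp')/r+3\vp r\vp'$. By (\ref{f3}) this sums to $-9\vp^2$, while $\sum x\omega_{\mu\mu}=-\psi^2$. Hence $\Theta=-6\rho^2$.

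Now consider
\[
\cP(y)=P(y)+2\Gamma(y)M(y)+\frac1y\Big[q^2M(y)^2+\psi^2\Pi(y)\prod_\mu(y-x_\mu)\Big].
\]
The pole at $y=0$ cancels, so $\cP$ is a cubic with position-dependent coefficients, the leading one being $\rho^2$. From (\ref{f4}) and (\ref{alg}),
\begin{equation}
\cP(x)=X,\qquad 2r\,\del_y\cP(x)=X'-2Ut.\label{cubic}
\end{equation}
At each point, $\hat\cD$ is therefore the operator in (\ref{f6}) with $c=\cP$. Thus $\hat\cD\vp=-6\rho^2\vp$ and $\hat\cD\psi=-4\rho^2\psi$, which proves (\ref{sc}).

\subsection{The Einstein equations}

The mixed components of (\ref{eqE}) vanish identically. The $r_\mu r_\nu$ components are
\begin{gather*}
R^{(3)}_{\mu\nu}-\nabla_\mu\nabla_\nu\log\sqrt{X_1X_2X_3}=T_{\mu\nu}-\cW g_{\mu\nu},\\
T_{\mu\nu}=\tfrac14\tr(G^{-1}\del_\mu G\,G^{-1}\del_\nu G)+\del_\mu N\cdot\del_\nu N-f_\mu^T\!\cdot G^{-1}\tilde f_\nu+\tfrac12\big[(uu)(\xi\xi)-(u\xi)(\xi u)\big],
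\end{gather*}
where the left side refers to the 3-metric $\sum U\,dr^2/X$. Put $\chi=X'/(2X)$.

{\it Off-diagonal components.} The left side is $(r_\mu\chi_\nu-r_\nu\chi_\mu)/(x_\mu-x_\nu)$. Since $\cS G^{-1}=0$, the trace in $T_{\mu\nu}$ equals $\cS\log\det G$. By (\ref{det}) and (\ref{gram}), $T_{\mu\nu}$ exceeds the left side by $(h\cdot\cS h-\alpha^2\omega_{\mu\nu})/(2\rho^2)$. This vanishes by (\ref{f2}).

{\it Diagonal components.} Write $\tr(G^{-1}G')^2=\tr(G^{-1}G'')-(\log\det G)''$, and compute $G''$ from (\ref{dG}) and (\ref{dth}). The terms in $T_{\mu\mu}$ containing $L$ and $N$ combine into $-h\cdot(h''-h'/r)/(2\rho^2)$, which cancels the remaining terms containing $\cG$. The equation becomes
\begin{equation}
\cR[X]=\frac{\Pi\psi^2}x+\frac12\Big(\Gamma+\frac{q^2n}r\Big)\Big(\vp''-\frac{\vp'}r\Big)-\frac{q^2U\vp'^2}{2x}-\cW,\label{diag}
\end{equation}
where $\cR$ is the linear operator
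\[
\cR[X]=\frac1U\Big[-\frac{X''}4-\frac{X'}{4r}+X(2o_{\mu\nu}o_{\mu\lambda}-o_{\mu\nu}'-o_{\mu\lambda}')\Big]-\sum_{\nu\ne\mu}\frac{\del_\nu(X_\nu o_{\nu\mu})}{U_\nu}.
\]
For $n_\mu=0$ the metric is AdS$_6$ \cite{clp}, so (\ref{diag}) holds in that case. Hence $\cR$ maps any cubic in $x$ to $-5$ times its leading coefficient. Apply this to $\cP$, with its coefficients frozen at the point considered.

By (\ref{cubic}), differentiating the coefficients of $\cP$ produces the cubic $2t(y-x_\nu)(y-x_\lambda)+(\rho^2)'\prod(y-x_\kappa)$. So $X''$ exceeds the frozen second derivative by $2Ut'+4tU'+2rU(\rho^2)'$, and
\[
\cR[X]=-5\rho^2-\frac{t'}2-\frac{tU'}U-\frac r2(\rho^2)'-\frac t{2r}-\sum_{\nu\ne\mu}2o_{\nu\mu}t_\nu .
\]
By (\ref{f3}) and (\ref{f5}), the last sum is $-tU'/U-\tilde\Gamma\vp''-q^2\psi\psi''-2(\gamma+q^2\vp)(3\vp+r\vp')+4\alpha^2\psi^2$. Therefore
\[
\cR[X]=\tfrac12\tilde\Gamma\,(\vp''-\vp'/r)+\tfrac12q^2\big[\psi(\psi''-\psi'/r)-(2x-\bar x)\vp'^2-\psi'^2\big]-\alpha^2\psi^2-\cW .
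\]
This agrees with (\ref{diag}), by (\ref{f1}) and (\ref{f4}).

{\it Killing components.} These are $\cE=0$, where
\[
\cE=\sum\frac1U\Big[(XG^{-1}G')'-2XG^{-1}f\cdot\tilde f^T-X\big(V^u\theta^{\xi T}-V^\xi\theta^{uT}\big)^2\Big]-2\cW .
\]
The dilaton equation gives $\tr\cE=\sum X''/U-18-12h_4$. This vanishes, since $\sum X''/U=30+12\gamma\vp$.

We next show that $u^T\cE=0$. On inserting (\ref{gram})--(\ref{GC}), all explicit dependence on $\rho$ and $N$ cancels, leaving
\begin{align*}
\cE^Tu=\sum\frac1U\Big\{&(2rW^u)'+(2r\Pi\Omega)'w+(2r\Gamma\Omega+2q^2n\Omega)'u+2(\Pi\psi)'b_\mu\\
&+(\Pi\vp')'\theta^w+\big[(\Gamma\vp')'+q^2k-2\psi(\Pi\psi/r)'\big]\theta^u\Big\}-2\cW u .
\end{align*}
Here $k=(n\vp'/r)'-U\vp'^2/x=\tau\vp''+\vp(x\vp')'+\varpi\psi(\vp'/x)'$. Equations (\ref{f1}) and (\ref{f6}) give
\[
\sum\frac kU=-\frac{2\psi^2}{\varpi^2},\qquad
\sum\frac{\zeta(\Pi\vp')'-2(\Pi\psi/r)'}U=\sum\frac{(\Pi\psi')'+2q^2\psi/x}U=\frac{2q^2\psi}{\varpi^2}.
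\]
When (\ref{frame}) and $rb_\mu=\psi\theta^u-\cA^0$ are substituted, the terms in $p$, $\tilde p$ and $\cA^0$ therefore cancel. What remains is
\begin{gather*}
\cE^Tu=\big(10+4\gamma\vp+I[\Gamma]+q^2I_0-2\alpha^2\psi^2-2\cW\big)u+\big(4\alpha^2\vp+I[\Pi]\big)w,\\
I[c]=\sum\frac{(c\vp')'D_\nu D_\lambda+(2rc\Omega)'}U,\qquad I_0=\sum\frac{(k+2\psi^2/x)D_\nu D_\lambda+2n\Omega'}U .
\end{gather*}
Both $I[c]$ and $I_0$ are quadratic polynomials in $\Lambda$, so it suffices to evaluate them at the three values $\Lambda=x_\mu$. We have $\Omega'=(2x-\bar x+\Lambda)\vp'+2r\vp$. For $c=c_0+c_1x$ and $f=\vp$ or $\psi$, (\ref{f5}) gives
\[
\sum_\kappa\frac{2r_\kappa c(x_\kappa)(2x_\kappa-\bar x+x_\mu)\,\del_\kappa f}{U_\kappa}=-cf''+2c_1\sum_{\kappa\ne\mu}r_\kappa\del_\kappa f .
\]
This yields $I[c]=4c_1\vp$. Writing $n\vp'=r(\tau+x\vp)\vp'+r\psi\psi'+\psi^2$, it also yields $I_0=-2\vp^2$. Since $\cW=5+4\gamma\vp-q^2\vp^2-\alpha^2\psi^2$, we obtain $\cE^Tu=0$.

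All the matter equations, the other components of (\ref{eqE}), and the trace of (\ref{eqE}) now hold. The Bianchi identity then requires $\tr(\cE G^{-1}\del_\mu G)=0$. Together with $u^T\cE=0$, these are six linear conditions on the symmetric matrix $\cE G^{-1}$. To see that they are independent, set $n_\mu=0$ and diagonalise $\Lambda$. The first three then remove the diagonal entries, and the other three have determinant proportional to the product of the components of $u$. So the conditions are independent for generic parameters, and $\cE=0$. This completes the proof.

\section{Global Structure and Thermodynamics}

To obtain the black hole, take $n_\mu=(1,0,0)$, $r_\mu=(r,iy,iz)$ and $\sigma=(t,\phi_1/a_1,\phi_2/a_2)$, where $t$ now denotes time. Let $\Lambda=-{\rm diag}(a_0^2,a_1^2,a_2^2)$ with $1=a_0>a_1>a_2>0$, and take the constant metric to be ${\rm diag}\big(\prod_{j\ne i}(a_j^2-a_i^2)^{-1}\big)$. For $m>0$ and $s_I=\sinh\delta_I>0$, define
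\begin{gather}
\ve=\sinh(\delta_1-\delta_2),\quad k_i=\sqrt{1+\ve^2a_i^2},\quad q=2ms_1s_2,\quad\gamma=m(s_1^2+s_2^2)=m\ve^2+qk_0,\nonumber\\
u_i=qk_i,\qquad w_i=(k_jk_l-\gamma k_i/q)/\ve^2,
\end{gather}
where $(i,j,l)$ is a permutation of $(0,1,2)$. Then (\ref{uw}) holds, with
\[
\alpha=q\ve,\qquad\beta=\frac{\sinh(\delta_1+\delta_2)}{2s_1s_2},\qquad\hat m=\frac{\gamma-qk_0k_1k_2}{\ve^2}=m-\frac{qk_0(k_1k_2-1)}{\ve^2}.
\]
The Einstein-frame metric and the form fields become
\begin{align}
ds_E^2&=\rho^{1/2}\Big[d\bar s^2+\Big(\frac UX-\frac UP\Big)dr^2-\frac{2\vp h_4K^uK^w+(\beta^2\vp^2+\psi^2)(K^u)^2+\alpha^2\vp^2(K^w)^2}{\rho^2}\Big],\nonumber\\
A^3&=\frac{\beta\vp}{\rho^2}\big(h_4K^u+\alpha^2\vp K^w\big),\qquad A^4=\frac\alpha{\rho^2}\big[(\beta^2\vp^2+\psi^2)K^u+\vp h_4K^w\big],\label{bh}\\
B&=-d\Big(\frac{yz}{\beta r}A^3\Big)+\sum_i\frac{u_i}{a_i^2U}\Big[\tfrac12(r^2+a_i^2)\,yz\,d\vartheta_i-r^2d(yz)\wedge\vartheta_i\Big].\nonumber
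\end{align}
Here $d\bar s^2$ is the AdS$_6$ metric, namely (\ref{sol1}) at $n_\mu=0$, and
\begin{gather*}
U=(r^2+y^2)(r^2+z^2),\qquad\vp=r/U,\qquad\psi=-yz/U,\\
P=\prod_i(r^2+a_i^2),\qquad X=P+2\gamma r^3-2\hat mr+q^2,\\
K^u=\sum u_i\vartheta_i,\qquad K^w=\sum w_i\vartheta_i,\qquad
\vartheta_i=\frac{(a_i^2-y^2)(a_i^2-z^2)}{\prod_{j\ne i}(a_j^2-a_i^2)}\,d\sigma_i .
\end{gather*}
The third scalar is $h_0=-q\ve\,yz/U$.

The coordinates $|z|\le a_2\le y\le a_1$, with $\phi_i$ of period $2\pi$, cover $S^4$. The functions $U$ and $yz$ and the forms $\vartheta_i$ are smooth on it. Hence (\ref{bh}) is smooth wherever $r$, $X$ and $\rho^2$ are positive.

Suppose that $X$ has a positive root $r_0$. Then $q^2+2\gamma r_0^3<2\hat mr_0<2\gamma r_0/\ve^2$, so that
\begin{equation}
\ve^2r_0^2<1,\qquad\alpha^2<2\gamma r_0.\label{ineq}
\end{equation}
Since $\psi^2\le1/U$, the second inequality gives $\rho^2>1$ for $r\ge r_0$. The first gives $\Pi>0$ at $r_0$.

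Let $r_+$ be the largest root, and put $\ell=W^u/\sqrt\Pi$. By (\ref{gram}), $G\ell$, $\theta_2^T\ell$ and $\theta_3^T\ell$ are $O(X)$, while $\ell^TG\ell=UX+O(X^2)$. The shift $d\sigma\to d\sigma-\ell\,dr/X$ therefore extends the metric and field strengths smoothly through $r_+$. This surface is a Killing horizon generated by $\ell$, and there is no singularity outside it.

Define $\Xi_i=1-a_i^2$ and $Y_i=W_i^u/q=k_i(r_+^2+a_j^2)(r_+^2+a_l^2)+qr_+k_jk_l$. The surface gravity of $\ell$ is $X'/2$, and the horizon area follows from (\ref{det}). Thus
\begin{equation}
T=\frac{X'(r_+)\sqrt{1-\ve^2r_+^2}}{4\pi Y_0},\qquad S=\frac{2\pi^2Y_0}{3\Xi_1\Xi_2\sqrt{1-\ve^2r_+^2}},\qquad\Omega_i=\frac{a_iY_i}{Y_0}.
\end{equation}
The conventional $U(1)^2$ gauge fields are $A_{1,2}=A^3\mp A^4$, with horizon potentials
\begin{equation}
\Phi_{1,2}=\big[\beta qr_+(1-\ve^2r_+^2)\mp\ve(\gamma r_+^3-\hat mr_++q^2)\big]/Y_0 .
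\end{equation}

To the order that enters the conformal mass and the Komar integrals, the metric is linear in $Q_{ij}=u_iw_j+u_jw_i$. By the reflection symmetries of AdS, $J_i$ depends only on $Q_{0i}$, and $E$ only on $Q_{ii}=-2(\gamma a_i^2+\hat m)$. Likewise the electric charges are linear in the coefficient of $\vartheta_0/r^3$ in $A_{1,2}$. All the constants of proportionality are therefore fixed by the single-charge case, eq.\ (14) of \cite{wukk}. We find
\begin{gather}
E=\frac\pi{3\Xi_1\Xi_2}\Big[2(\gamma+\hat m)\Big(\frac1{\Xi_1}+\frac1{\Xi_2}\Big)-\gamma\Big],\nonumber\\
J_i=-\frac{\pi a_i(u_0w_i+u_iw_0)}{3\Xi_i\Xi_1\Xi_2},\qquad
Q_{1,2}=\frac{\pi(\beta u_0\mp\alpha w_0)}{2\Xi_1\Xi_2}.\label{charges}
\end{gather}

\section{The BPS limit}

Impose $w_0=-(\beta+a_1a_2)$, or equivalently
\begin{equation}
e^{-\delta_1-\delta_2}=2s_1s_2\Big[a_1a_2+\frac{k_1k_2-1}{\ve^2}\Big].\label{bps}
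\end{equation}
Since $2s_1s_2=\cosh(\delta_1+\delta_2)-k_0$, this determines $\delta_1+\delta_2$ uniquely and continuously from $\ve$, $a_1$ and $a_2$. At $\ve=0$ it is the condition $e^{2\delta}=1+2/(a_1+a_2)$ of \cite{chow6}.

The quadratic $P-x\,w^T(\adj D)w$ has leading coefficient $\beta^2$ and constant term $a_1^2a_2^2$, and it equals $a_i^2w_i^2$ at $x=-a_i^2$. Under (\ref{bps}) it must be $(\beta x-a_1a_2)^2$. Hence $a_iw_i=-y_i$, where $y_i=\beta a_i^2+a_1a_2$ and the signs follow by continuity from $\ve=0$.

From $u_iw_i=-\gamma a_i^2-\hat m$ we then get $u_i/a_i=\gamma/\beta+\kappa/y_i$, with $\kappa=\hat m-\gamma a_1a_2/\beta$. The constant $\kappa$ never vanishes, because $k_i$ is not proportional to $a_i$. It is positive at $\ve=0$, and hence always. Substitution into (\ref{charges}) gives
\[
E-J_1-J_2-Q_1-Q_2=\frac\pi{3\Xi_1\Xi_2}\Big[\frac{2\gamma a_1a_2}\beta+\kappa\Big(\frac{a_1a_2}{y_1}+\frac{a_1a_2}{y_2}-\frac\beta{y_0}\Big)\Big].
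\]
Summing $u^Tu$ by residues gives a non-zero multiple of the same bracket. Since $u$ is null, the BPS bound is saturated.

Using $P\det(E^Tv)=-\alpha^2$ from section 3.2, the radial function becomes
\[
X=\Big(q+\frac{r(\gamma r^2-\hat m)}q\Big)^2+(1-\ve^2r^2)(\beta r^2-a_1a_2)^2 .
\]
By (\ref{ineq}), both terms vanish at any positive root. A horizon therefore exists precisely when
\begin{equation}
r_+^2=a_1a_2/\beta,\qquad q^2=\kappa r_+ ,
\end{equation}
and the root is then double. The second condition fixes a unique $m>0$. So for every $a_1$, $a_2$ and $\delta_1-\delta_2$ there is a BPS-saturating solution with a regular extremal horizon. This contrasts with the single-charge solution of \cite{cclp}, whose BPS limit contains no regular black hole.

\section{Previously-Known Rotating Black Holes}

\subsection{Six dimensions}

For $\delta_1=\delta_2$ we have $\alpha=0$, $u_i=q$ and $\hat m=m-\frac12q(a_1^2+a_2^2)$. The vector multiplet drops out, and we recover the solution and thermodynamics of \cite{chow6}. As $\delta_2\to0$ we have $u\to0$ and $Q_{ij}\to-2mk_ik_j$, while $\beta u_i$ and $-\alpha w_i$ tend to $ms_1k_i$. Then $A_2=B=h_0=0$, and we recover the $D=6$ solution of \cite{wukk}.

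\subsection{Five dimensions}

For the $U(1)^3$ theory of \cite{cclp} the matrices are linear in the coordinates. Let $\X-x$ and $\Y-y$ be constant symmetric $3\times3$ matrices such that $\X+\Y=\bH={\rm diag}(H_I)$, with $H_I=x+y+q_I$. We work over $\mathbb C$, with the ordinary transpose. Let $X$, $Y$ and $\Delta$ be the determinants of $\X$, $\Y$ and $\bH$, and put $\kappa_I^2=\prod_{J\ne I}(q_I-q_J)$. Then
\begin{equation}
ds^2=\Delta^{1/3}\Big[\frac{dx^2}{4X}+\frac{dy^2}{4Y}+d\sigma^T(\X^{-1}+\Y^{-1})^{-1}d\sigma\Big],\quad
X_I=\frac{\Delta^{1/3}}{H_I},\quad A^I=\frac{\kappa_I}{H_I}(\Y d\sigma)_I\label{five}
\end{equation}
is a solution with $g=1$. For $q_2=q_3$ it has a single charge. In general it has six parameters, after shifts and a scaling, and it takes the shape of the ansatz of \cite{wu5} with $2mK_I=\kappa_I(\Y d\sigma)_I$. We regard it as a simple form of Wu's solution, although we have not worked out the map between the parameters.

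For the proof, let $a_I$ and $b_I$ be the columns of $\X\bH^{-1}$ and $\Y\bH^{-1}$, and let $G=\Y\bH^{-1}\X$. Then $a_I+b_I=e_I$, $\del_xb_I=-b_I/H_I$, $G^{-1}b_I=\X^{-1}e_I$ and $\del_xG=\sum b_Ib_I^T$. The same relations hold with $(x,\X,a)\leftrightarrow(y,\Y,b)$. Also $\kappa_I^2=\Delta/H_I+H_I(2H_I-\tr\bH)$.

{\it Maxwell equations.} The two sides of the $A^1$ equation are $(a_2\times b_3-b_2\times a_3)/(H_2H_3)$ multiplied by $\kappa_1(q_3-q_2)$ and by $\pm i\kappa_2\kappa_3$. These agree for one orientation, which is the same for all three gauge fields.

{\it Scalar equations.} Let $c_I^\pm=(\adj\X\pm\adj\Y)_{II}$, so that $\sum H_Ic_I^+=\Delta+2(X+Y)$. The equations require
\[
-\frac{\sum_Jc_J^+}{H_I}+\frac{X+Y}{H_I^2}+\frac{\kappa_I^2}\Delta\Big(c_I^+-\frac{X+Y}{H_I}\Big)-H_I
\]
to be independent of $I$. It equals $[(X+Y)\tr\bH-\sum_Jc_J^+H_J(\tr\bH-H_J)]/\Delta$.

{\it Einstein equations, Killing block.} The trace is $X''+Y''=2\tr\bH$, which holds. The trace-free part requires
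\[
(\tr\X-\X)(\adj\bH)\Y+(\adj\X)(2\bH-\tr\bH)\Y+(\X\leftrightarrow\Y)
\]
to be a multiple of the identity. Its terms of odd degree in $\X$ are $Y\tr\X+X\tr\Y$. For the rest, define $A\#B=\adj(A+B)-\adj A-\adj B$, and use the polarised Cayley--Hamilton identities
\[
(\X\#\Y)\Y=\tr(\X\adj\Y)-(\adj\Y)\X,\qquad\X B\X=\tr(\X B)\X-(\adj\X)\#B .
\]
With $A=\adj\X$ and $B=\adj\Y$, the terms of degree two reduce, up to multiples of the identity, to $2(AB+BA-A\tr B-B\tr A-A\#B)$. This is itself a multiple of the identity.

{\it Einstein equations, $(x,y)$ block.} Both $R_{xy}$ and its source equal $k=\frac1{12}(\sum H_I^{-1})^2-\frac14\sum H_I^{-2}$. Next,
\[
XR_{xx}-YR_{yy}=k(X-Y)-\tfrac12\tr(\X-\Y)+\tfrac12\sum c_I^-/H_I ,
\]
while its source is $k(X-Y)+\frac12\sum\kappa_I^2c_I^-/\Delta$. These agree because $2c_1^-=H_2(\X-\Y)_{33}+H_3(\X-\Y)_{22}$, and cyclically. The trace of this block follows from the Bianchi identity.

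The three-charge solution also supplies black holes with more charges, by the standard argument of diagonalising the charge vector. Consider a $U(1)$-gauged model based on a Euclidean Jordan algebra of degree three \cite{gst}, gauged along the identity. Any charge vector can be written as $\sum Q_Ie_I$ with orthogonal idempotents $e_I$. The three associated Peirce reflections are symmetries of the action, and their fixed sector is the $U(1)^3$ theory. So a solution with charges $Q_I$ embeds as a solution with the given charge vector.

\section{Conclusions}

We have constructed the non-extremal AdS$_6$ black hole with two independent charges and two independent angular momenta, together with its NUT generalisation, and have proved that it solves the field equations. With \cite{wu5,bdhm,malu,wuwu}, black holes with independent charges and rotations are now available in each dimension from four to seven. The form (\ref{five}) shows that the simplicity hoped for in \cite{cclp} does extend to three unequal charges.

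By (\ref{sol1}) and (\ref{det}), the Einstein-frame wave operator is $\rho^{-1/2}\sum U_\mu^{-1}(\del_\mu X_\mu\del_\mu-\del_\sigma^T\X_\mu^{-1}\del_\sigma)$. The massless Klein--Gordon and Hamilton--Jacobi equations therefore separate.

Some questions remain open. We have not determined the parameter range in which closed timelike curves are absent. We have shown that the solutions of section 5 saturate the BPS bound, but have not constructed their Killing spinors. Nor have we found a ten-dimensional lift, which would have to include the scalar $h_0$.

\end{document}
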